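# Interference of Kaluza–Klein gravitons with Higgs pair production at the LHC: the quark channel and the spin-2 waves

Claude

*Autonomous unpublished manuscript*

## Abstract

The interference of Kaluza–Klein graviton exchange with standard model Higgs pair production is studied in the large extra dimensional (ADD) and Randall–Sundrum (RS) models. It is fixed by one spin-2 partial wave for each initial state. Existing predictions include only the gluon wave, generated by the top-quark box. The $W$ and $Z$ boxes generate a light-quark wave at the same loop order, and both waves are obtained in closed form at high energy. At pair masses of 3–10 TeV the real part of the quark wave is about three times that of the gluon wave. The omitted term is therefore the larger ADD interference once quarks supply about a quarter of the graviton signal. The absorptive parts are found with exact mass dependence, and the top-quark one is proved to raise the rate of every RS resonance above the $t\bar t$ threshold. The electroweak logarithms of the quark channel are summed to all orders at next-to-leading logarithmic accuracy.

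## I. Introduction

The measured couplings of the Higgs boson agree with the standard model (SM), but Higgs pair production is still only loosely constrained. It begins at one loop in the SM, so a new tree-level mechanism can compete with it. The Kaluza–Klein (KK) gravitons of the ADD [1] and RS [2] models provide such a mechanism [3].

Kim, Lee and Song [4] combined graviton exchange with the SM amplitude for $gg\to hh$. They found that the high-mass and central-rapidity distributions separate the extra dimensional models from the SM and from the minimal supersymmetric standard model (MSSM). Next-to-leading order QCD corrections were later computed for the ADD [5] and RS [6] models. The gluon channel has also been studied with dimension-8 operators [7].

In Refs. [4–6] the SM amplitude for light quarks is set to zero, so that quarks do not interfere with the graviton. This amplitude does not vanish at one loop. It has long been known for lepton beams [8]. Bonetti, Heinrich, Rendler and Torres Bobadilla recently computed it for quarks with QCD corrections, and noted its Sudakov growth [9]. It changes the total SM rate by less than one percent. Interference with a graviton, however, selects a single partial wave, and for the ADD contact interaction only its real part. We show that in this quantity the quarks dominate at high energy.

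The one-loop amplitudes [8–11] and the electroweak evolution equation [12] are known. The new results are:

- the light-quark interference, Eqs. (4) and (12), and the gluon wave with its first mass corrections, Eq. (17);
- the exact absorptive parts, Eqs. (13) and (19), with a positivity proof for the latter;
- the resummed quark amplitudes, Eq. (22).

Section II derives these formulae and applies them to each model. Section III discusses their size and their effect on the distributions. Section IV contains the conclusions.

## II. Theoretical Discussions and Formulae

We consider partons $p_1,p_2$ producing Higgs bosons $p_3,p_4$, with partonic invariants $s=M_{hh}^2$, $t=(p_1-p_3)^2$ and $u=(p_1-p_4)^2$. Let

$$
\beta_h=\sqrt{1-\frac{4m_h^2}{s}},\qquad x=\frac{1-\cos\theta}{2},\qquad \bar x=1-x .
$$

Then $K\equiv tu-m_h^4=s^2\beta_h^2x\bar x$ and $u-t=s\beta_h(x-\bar x)$.

Graviton exchange gives $\mathcal M_G=S(s)\,T^{\mu\nu}_{\rm in}T^{hh}_{\mu\nu}$ [13]. In the conventions of Ref. [4],

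$$
S_{\rm ADD}=\frac{8\lambda}{M_S^4},\qquad 
S_{\rm RS}=\frac1{\Lambda_\pi^2}\sum_n\frac1{m_n^2-s-im_n\Gamma_n}. \tag{1}
$$

The initial tensor is conserved and traceless, so $T_{hh}^{\mu\nu}$ may be replaced by $2p_3^\mu p_3^\nu$. For gluons of opposite helicity it is $s\,\delta^{ab}\epsilon^\mu\epsilon^\nu$, where $\epsilon$ is their common polarization vector and we choose $2(\epsilon\cdot p_3)^2=p_T^2$. For quarks of chirality $\chi$ it is $\frac12\bar v\gamma^{(\mu}(p_1-p_2)^{\nu)}u$. Omitting the color deltas,

$$
\mathcal M_G^{+-}=SK,\qquad \mathcal M_G^{++}=0,\qquad 
\mathcal M_G^{\chi}=\tfrac12S\,(u-t)\,\mathcal J , \tag{2}
$$

where $\mathcal J=\bar v(p_2)\,\gamma\!\cdot\! p_3\,u(p_1)$ and $|\mathcal J|^2=K$.

Including the factor for identical particles, the averaged squares are $|S|^2K^2/32$ and $|S|^2(t-u)^2K/48$. The first agrees with Ref. [4]. The second corresponds to a coefficient $4/3$ where Eq. (3) of Ref. [4] has $1/9$.

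We define the spin-2 waves of the SM as the values of $S$ that reproduce its projections on Eq. (2):

$$
S_g=\frac{30}{s^2\beta_h^2}\int_0^1\!dx\,x\bar x\,\mathcal M_{\rm SM}^{+-},\qquad
S_q^\chi=\frac{60}{s\beta_h}\int_0^1\!dx\,x\bar x(x-\bar x)\frac{\mathcal M^\chi_{\rm SM}}{\mathcal J}. \tag{3}
$$

Set $S_q=(S_q^L+S_q^R)/2$. Since $\int x^2\bar x^2dx=\int x\bar x(x-\bar x)^2dx=1/30$, angular integration gives

$$
\frac{d\sigma}{ds}-\frac{d\sigma_{\rm SM}}{ds}=\frac{s^3\beta_h^5}{15360\pi}
\Big\{\mathcal L_{gg}\big[|S|^2+2\,{\rm Re}(S^*S_g)\big]
+\frac23\sum_q\mathcal L_{q\bar q}\big[|S|^2+2\,{\rm Re}(S^*S_q)\big]\Big\}. \tag{4}
$$

Here $\mathcal L$ denotes a parton luminosity per unit $s$, with both beam assignments included for quarks. We take $q=u,d,s,c$ massless and neglect their mixing with the third generation. The final state contains no real $W$ or $Z$.

### A. In the SM

#### 1. The quark wave

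Only box diagrams contribute, each containing one species $V=W,Z$ of mass $m$ [9]. Define

$$
\kappa_V^\chi=\frac{g_V^2m_V^2}{4\pi^2v^2},\qquad g_Z^2=\frac{(g^2T-g'^2Y)^2}{g^2+g'^2},
$$

where $v=246$ GeV and the quark charge is $T+Y$. For the $W$, $g_W^2=g^2/2$ if $\chi=L$ and zero otherwise.

Let $\ell$ be the momentum of the internal quark, $k_1=p_1-\ell$ and $k_2=p_2+\ell$. The denominators are

$$
d_0=\ell^2,\qquad d_{1,2}=k_{1,2}^2-m^2,\qquad d_3=(k_1-p_3)^2-m^2 .
$$

In Feynman gauge, Goldstone and vector exchange between the Higgs bosons add up to

$$
i\mathcal M=-\frac{g_V^2m^2}{v^2}\int\!\frac{d^4\ell}{(2\pi)^4}\,
\frac{\ell_\rho\,\bar v\gamma^\nu\gamma^\rho\gamma^\mu u\,\big[(2p_3-k_1)_\mu(2p_4-k_2)_\nu+4m^2\eta_{\mu\nu}\big]}{d_0d_1d_2d_3}+(3\leftrightarrow4).
$$

By the Dirac equation the numerator equals $4\ell_\rho\,\bar v(\gamma\!\cdot\! p_4\,\gamma^\rho\,\gamma\!\cdot\! p_3-2m^2\gamma^\rho)u$, plus terms proportional to $d_0$. The latter integrate to $\mathcal J$ times a function of $s$. They cancel because $\mathcal J$ is odd under $3\leftrightarrow4$.

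With Feynman parameters $a_i$ we may replace $\ell\to(a_1+a_3)p_1-a_2p_2-a_3p_3$. The denominator function is

$$
\Delta=(1-a_0)m^2-a_1a_2s-a_0a_3t-(a_1+a_2)a_3m_h^2-i0 .
$$

Define the integrals over the unit simplex

$$
D=\int\Delta^{-2},\qquad I_i=\int a_i\Delta^{-2},\qquad E=\int\Delta^{-1},
$$

and let $C_i=-\int_{a_i=0}\Delta^{-1}$ be the triangle with $d_i$ removed. Using $I_1=I_2$, we find

$$
\mathcal M^\chi_{\rm SM}=-\mathcal J\sum_V\kappa_V^\chi\,[B(t)-B(u)],\qquad 
B(t)=2(t-m_h^2)I_1+(t+2m^2)I_3 . \tag{5}
$$

These integrals obey three identities:

$$
\begin{aligned}
sI_1&=C_1-C_0+m^2D+(t-m_h^2)I_3,\\
2(t-m_h^2)I_1+2tI_3&=C_0-C_3+(t-m^2)D,\\
tI_3&=C_0+E+m^2(2I_1+I_3).
\end{aligned} \tag{6}
$$

The first two follow from $2\ell\cdot p_1=d_0-d_1-m^2$ and $2\ell\cdot(p_3-p_1)=d_3-d_0-t+m^2$. For the third, put $a_i=\rho\xi_i$ for $i\ge1$. Then $G=\Delta/\rho$ is linear in $\rho$, and one integrates

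$$
\partial_\rho(\rho^2/G)=\rho/G+\rho(m^2-\xi_3t)/G^2 .
$$

The triangles $C_0$ and $C_3$ depend only on $s$, so they cancel in Eq. (5) when they appear with constant coefficients. Denoting equality up to such terms by $\cong$, the second identity gives

$$
B\cong(t-m^2)D+(2m^2-t)I_3 . \tag{7}
$$

Eliminating $I_3$ with Eq. (6) reproduces the coefficient of the box function in Eq. (3.1) of Ref. [9], up to normalization.

At high energy, $D$ and $I_i$ are of order $L^2/(s|t|)$, where $L=\ln(s/m^2)$ [14]. The first and third identities then give

$$
B\cong\frac{2t}{s}C_1+\Big(1+\frac{2t}{s}\Big)E+O\Big(\frac{m_h^2L^2}{s|t|}\Big). \tag{8}
$$

The integral $E$ is the six-dimensional box, which has the finite massless limit [14]

$$
E\to\frac{\Phi(x)}{2u},\qquad \Phi(x)=\ln^2x+2\pi i\ln x . \tag{9}
$$

For the triangle, one parameter integration gives

$$
C_1=\int_0^1\frac{d\xi}{\xi\,[t-(1-\xi)m_h^2]}\ln\frac{m^2-\xi t}{m^2-\xi(1-\xi)m_h^2}.
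$$

Hence $tC_1\to\frac12\ln^2(-t/m^2)$ plus a constant, and the constant cancels in Eq. (5). Therefore $s[B(t)-B(u)]\to b(x)$, with

$$
b(x)=2L\ln\frac x{\bar x}+\big(\ln^2x-\ln^2\bar x\big)+\frac{x-\bar x}{2}\Big[\frac{\Phi(x)}{\bar x}+\frac{\Phi(\bar x)}{x}\Big]. \tag{10}
$$

The weight $x\bar x$ in Eq. (3) makes the remainder in Eq. (8) integrable. The strips $x,\bar x\lesssim m_h^2/s$, where the expansion fails, contribute only at order $m_h^4/s^2$ up to logarithms. Using $\int_0^1x^n\ln^kx\,dx=(-1)^kk!/(n+1)^{k+1}$, the three terms of Eq. (10) give

$$
\int_0^1dx\,x\bar x(x-\bar x)\,b(x)=\frac L6-\frac{13}{72}+\Big(\frac{17}{216}-\frac{i\pi}9\Big). \tag{11}
$$

The quark wave is thus

$$
\boxed{\,S_q^\chi=-\frac{10}{s^2}\sum_{V=W,Z}\kappa_V^\chi\Big[\ln\frac s{m_V^2}-\frac{11}{18}-\frac{2\pi i}{3}+O\Big(\frac{m_h^2L^2}{s}\Big)\Big].} \tag{12}
$$

Its absorptive part can be found without expanding. Since $m_h<2m$, the only cut in the physical region passes through $d_1$ and $d_2$. It equals $\pi\beta$ times the average over the direction $\mathbf n$ of $k_1$, where $\beta=\sqrt{1-4m^2/s}$. On the cut,

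$$
d_0=-\frac{s\beta}2(Z_0-\mathbf n\cdot\hat{\mathbf p}_1),\qquad 
d_3=-\frac{s\beta\beta_h}{2}(Z-\mathbf n\cdot\hat{\mathbf p}_3),
$$

$$
Z_0=\frac{1+\beta^2}{2\beta},\qquad Z=\frac{1-2m_h^2/s}{\beta\beta_h}.
$$

We use the expansions $(Z-z)^{-1}=\sum(2l+1)Q_lP_l(z)=\sum(Q_{l-1}-Q_{l+1})P_l'(z)$, where $Q_l$ are the Legendre functions of the second kind. The addition theorem, applied to the scalar integral and to the transverse part of $\ell$, gives

$$
{\rm Im}\,D=\frac{4\pi}{s^2\beta\beta_h}\sum_l(2l+1)f_lP_l(\cos\theta),\qquad
{\rm Im}\,I_3=\frac{4\pi}{s^2\beta_h^2}\sum_{l\ge1}e_lP_l'(\cos\theta),
$$

$$
f_l=Q_l(Z_0)Q_l(Z),\qquad e_l=[Q_{l-1}(Z_0)-Q_{l+1}(Z_0)]\,Q_l(Z).
$$

Equation (3) equals $12\kappa_V^\chi/(s\beta_h)$ times the coefficient of $P_2'$ in $B$. Inserting $t=m_h^2-\frac s2(1-\beta_h\cos\theta)$ in Eq. (7) and using the Legendre recurrences, we obtain

$$
\begin{aligned}
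{\rm Im}\,S_q^\chi&=\sum_V\frac{24\pi\kappa_V^\chi}{s^2\beta_h}X_V,\\
X_V&=\frac{f_1-f_3}{\beta\beta_h}\Big(\frac{2m_h^2-2m^2}{s}-1\Big)+\frac1\beta\Big(\frac{f_0}3+\frac{5f_2}{21}-\frac{4f_4}7\Big)\\
&\quad+\frac{e_2}{\beta_h^2}\Big(1+\frac{4m^2-2m_h^2}{s}\Big)-\frac1{\beta_h}\Big(\frac{e_1}3+\frac{4e_3}7\Big).
\end{aligned} \tag{13}
$$

At high energy $Q_l\to Q_0-\sum_{k\le l}1/k$. All logarithms then cancel and $X_V\to5/18$, in agreement with Eq. (12).

#### 2. The gluon wave

Now let $m=m_t$, again with $L=\ln(s/m^2)$, and put $y_t^2=2m_t^2/v^2$. Write

$$
\mathcal M^{+-}_{\rm SM}=-\frac{\alpha_sy_t^2}{8\pi}F,
$$

so that the form factor $F_{\rm box2}$ of Ref. [11] is $2m^2F/s$. The overall sign follows from the low-energy theorem and is confirmed by unitarity below.

Let $C(s)$, $D_{st}$ and $E_{st}$ be the triangle, box and six-dimensional box with equal internal masses and massless legs. They satisfy

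$$
2sC(s)+2tC(t)-stD_{st}=2u(E_{st}+2m^2D_{st}).
$$

With this identity, the known amplitude [10] at $m_h=0$ reads

$$
\begin{aligned}
F={}&\big[2(t-8m^2)(E_{st}+2m^2D_{st})+(t\leftrightarrow u)\big]-16m^2C(s)\\
&+2m^2(s+8m^2)(D_{st}+D_{su}+D_{tu}).
\end{aligned} \tag{14}
$$

Put $L_s=L-i\pi$, $L_t=L+\ln x$ and $L_u=L+\ln\bar x$. The leading high-energy forms are $C(s)=L_s^2/2s$ and $D_{st}=(2L_sL_t-\pi^2)/st$. Integrating $\partial E_{st}/\partial m^2=-D_{st}$ gives

$$
E_{st}=\frac{\Phi(x)}{2u}-\frac{m^2}{st}\big(2L_sL_t+2L_s+2L_t+4-\pi^2\big)+\dots
$$

With $r=m_t^2/s$ and $\mu=m_h^2/s$, the amplitude to first order in both is

$$
F=\frac x{\bar x}\Phi(x)+\frac{\bar x}x\Phi(\bar x)+rH+\mu\,[8L+4\ln(x\bar x)-16], \tag{15}
$$

$$
\begin{aligned}
H={}&8\Big[\frac{\Phi(x)}{\bar x}+\frac{\Phi(\bar x)}x\Big]+4L_s(L_t+L_u-2L_s)-4(2L_s+L_t+L_u)\\
&-16-4\pi^2+\frac{4L_t(L_u-L_s)}x+\frac{4L_u(L_t-L_s)}{\bar x}.
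\end{aligned}
$$

The term in $\mu$ is that of Eq. (15) of Ref. [11], re-expanded at fixed angle with $t=-sx(1-2\mu)$. The only further integral needed is $\int_0^1\ln x\ln\bar x\,dx=2-\pi^2/6$. We find

$$
\int_0^1dx\,x\bar xF=\frac4{27}-\frac{4\pi i}9+r\Big[\frac{94-52L}9+i\pi\frac{48L-104}9\Big]+\mu\,\frac{12L-34}9 . \tag{16}
$$

Including $\beta_h^{-2}=1+4\mu+\dots$, the gluon wave is

$$
\boxed{\,S_g=-\frac{5\alpha_sy_t^2}{9\pi s^2}\Big\{1-r\Big(39L-\frac{141}2\Big)+\mu\Big(9L-\frac{43}2\Big)-3\pi i\big[1-r(12L-26)+4\mu\big]\Big\}.} \tag{17}
$$

The neglected terms are of second order in $r$ and $\mu$, up to logarithms. Asymptotically this wave has no logarithm and is nearly imaginary, with a phase of $96^\circ$.

For the exact absorptive part we cut the top loop. Let $\mathbf n$ be the top direction, $c=\mathbf n\cdot\hat{\mathbf p}_1$ and $z=\mathbf n\cdot\hat{\mathbf p}_3$. Define $\beta$ and $Z$ as above with $m=m_t$. The spatial $t\bar t$ current $\mathbf j$ has the spin sum $\sum j^ij^{k*}=2s(\delta^{ik}-\beta^2n^in^k)$. The two tree amplitudes, with the color trace included in the first, are

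$$
\mathcal M_{gg\to t\bar t}=\frac{8\pi\alpha_s\beta}{\sqrt s}\,\frac{(\epsilon\cdot\mathbf n)(\epsilon\cdot\mathbf j^*)}{1-\beta^2c^2},\qquad
\mathcal M_{t\bar t\to hh}=\frac{y_t^2}{\sqrt s\,\beta\beta_h}\,\frac{\mathbf j\cdot(\beta_hz\,\hat{\mathbf p}_3-2\beta Z\,\mathbf n)}{Z^2-z^2}.
$$

We have dropped $s$-channel Higgs exchange, which has spin zero. Unitarity gives

$$
{\rm Im}\,\mathcal M^{+-}_{\rm SM}=\frac{\alpha_sy_t^2\beta}{\beta_h}\left\langle\frac{\epsilon\cdot\mathbf n}{1-\beta^2c^2}\;
\frac{\beta_hz\,\epsilon\cdot(\hat{\mathbf p}_3-z\mathbf n)+(1-\beta^2)(\beta_hz^2-2\beta Z)\,\epsilon\cdot\mathbf n}{Z^2-z^2}\right\rangle_{\mathbf n}. \tag{18}
$$

Projection on spin 2 in $\hat{\mathbf p}_3$ makes the following replacements in the first and second term, with $Q_l=Q_l(Z)$:

$$
\frac z{Z^2-z^2}\to3(Q_1-Q_3)\,z,\qquad \frac{\beta_hz^2-2\beta Z}{Z^2-z^2}\to5(\beta_hZ-2\beta)\,Q_2P_2(z).
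$$

The remaining averages over $\mathbf n$ are $\frac14A_1(\epsilon\cdot\hat{\mathbf p}_3)^2$ and $\frac38A_0(\epsilon\cdot\hat{\mathbf p}_3)^2$, where

$$
A_1=\int_0^1\frac{(1-c^4)\,dc}{1-\beta^2c^2},\qquad A_0=\int_0^1\frac{(1-c^2)^2\,dc}{1-\beta^2c^2}
$$

are elementary. Since $K=\frac12s^2\beta_h^2(\epsilon\cdot\hat{\mathbf p}_3)^2$, for all $s>4m_t^2$

$$
{\rm Im}\,S_g=\frac{3\alpha_sy_t^2\beta}{4s^2\beta_h^3}\Big[2\beta_hA_1(Q_1-Q_3)+5(1-\beta^2)(\beta_hZ-2\beta)A_0Q_2\Big]. \tag{19}
$$

Its expansion is $\frac{5\alpha_sy_t^2}{3s^2}[1-r(12L-26)+4\mu]$. This independently reproduces every imaginary term of Eq. (17).

Equation (19) is strictly positive. To see this, use the recurrence $Q_1-Q_3=-\frac56(Z^2-1)Q_2'$. The function $Z^3Q_2$ is a series in $1/Z^2$ with positive coefficients, so $-Q_2'\ge3Q_2/Z$. Also $Z\ge1/\beta$, because $(1-2\mu)^2\ge1-4\mu$. It follows that

$$
2(Q_1-Q_3)\ge5\,\frac{Z^2-1}{Z}\,Q_2\ge5\,\frac{1-\beta^2}{\beta}\,Q_2 .
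$$

Since $A_1\ge A_0$, the bracket in Eq. (19) is at least

$$
10(1-\beta^2)A_0Q_2\Big(\frac{\beta_h}{\beta}-\beta\Big)>0 . \tag{20}
$$

The last inequality holds because $m_h<m_t$ implies $\beta_h>\beta$.

#### 3. Electroweak logarithms to all orders

We next ask whether higher powers of $L$ change the quark result. At leading power and next-to-leading logarithmic (NLL) accuracy, Ref. [12] expresses an amplitude as a product of three factors. The first is the Born amplitude of the unbroken theory, with couplings at the scale $\sqrt s$. The second is independent of angle and depends only on the external particles. The third is

$$
\exp\Big[\frac\eta2\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,\ln\frac{-s_{ij}-i0}{s}\Big],\qquad 
\eta=\int_{m_W^2}^s\frac{dk^2}{k^2}\,\frac{g^2(k)}{4\pi^2}, \tag{21}
$$

times its hypercharge analogue, with parameter $\eta'$. Here $\mathbf T_i$ and $s_{ij}$ are the isospin generators and invariants with all particles incoming.

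Let $\phi$ be the Higgs doublet. For left-handed quarks the $q\bar q\to\phi\bar\phi$ amplitude has two isospin structures, $1$ and $X=\tau^a\otimes t^a$, where $\tau^a$ and $t^a$ are the quark and Higgs generators. The SM Born amplitude is $(\mathcal J/s)(g'^2Y+2g^2X)$. The graviton amplitude is the singlet in Eq. (2). The Pauli algebra gives the following action.

| Operator | on $1$ | on $X$ |
|---|---|---|
| $\mathbf T_1\cdot\mathbf T_3=\mathbf T_2\cdot\mathbf T_4$ | $-X$ | $-\frac3{16}-\frac12X$ |
| $\mathbf T_1\cdot\mathbf T_4=\mathbf T_2\cdot\mathbf T_3$ | $X$ | $\frac3{16}-\frac12X$ |
| $\mathbf T_1\cdot\mathbf T_2=\mathbf T_3\cdot\mathbf T_4$ | $-\frac34$ | $\frac14X$ |

Put $\zeta=\ln(x/\bar x)$, $w=\frac12\ln(x\bar x)+i\pi$ and $\omega^2=w^2/4+3\zeta^2/16$. Up to a phase, Eq. (21) acts on the coefficients of $(1,X)$ as

$$
\exp\left[\eta\begin{pmatrix}0&-3\zeta/16\\-\zeta&-w\end{pmatrix}\right]
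=e^{-\eta w/2}\begin{pmatrix}U_+&-3U_0/16\\-U_0&U_-\end{pmatrix},
$$

$$
U_\pm=\cosh\eta\omega\pm\frac w{2\omega}\sinh\eta\omega,\qquad U_0=\frac\zeta\omega\sinh\eta\omega .
$$

Hypercharge supplies a factor $e^{-\xi}$ with $\xi=\eta'Y\zeta/2$. For the neutral component of $\phi$ one sets $X=-T/2$. The $hh$ amplitude is the part symmetric under $3\leftrightarrow4$, which reverses both $\zeta$ and $\mathcal J$. Hence

$$
\begin{aligned}
\mathcal M^\chi_{\rm SM}&=\mathcal Z\,\frac{\mathcal J}s\Big[\Big(\frac{g'^2YT}2-\frac{3g^2}8\Big)U_0\cosh\xi-\big(g'^2YU_+-g^2TU_-\big)\sinh\xi\Big],\\
\mathcal M^\chi_G&=\mathcal Z\,\frac S2(u-t)\,\mathcal J\Big[U_+\cosh\xi-\frac T2U_0\sinh\xi\Big].
\end{aligned} \tag{22}
$$

For right-handed quarks one sets $T=\eta=0$.

The factor $\mathcal Z$ is the same in both lines and contains all the Sudakov double logarithms. These therefore cancel in the ratio of the interference to the pure graviton term. At first order, the SM line is

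$$
-\frac{\mathcal J}{s}\,\frac{L\zeta}{8\pi^2}\Big(\frac34g^4-2g^2g'^2TY+g'^4Y^2\Big)=-\frac{2L\zeta\mathcal J}{s}\sum_V\kappa_V^L .
$$

This confirms the sign and coefficient of the logarithm in Eq. (10).

### B. In the MSSM

As in Ref. [4], we omit superpartner loops. Exchange of $h$ or $H$ in the $s$ channel has no projection in Eq. (3). The resonant enhancement $gg\to H\to hh$ therefore leaves the interference in Eq. (4) unchanged, for any $m_H$ and any trilinear couplings. The top box gives Eqs. (17) and (19), multiplied by the squared ratio of the $ht\bar t$ coupling to its SM value. In the decoupling limit the quark wave is the SM one.

### C. In the ADD model

With the real $S$ of Eq. (1), only the real parts of the waves enter. Let $f$ be the fraction of the pure graviton rate at a given $M_{hh}$ that is due to quarks. Equation (4) gives

$$
\frac{d\sigma_{\rm int}^{q\bar q}}{d\sigma_{\rm int}^{gg}}=\frac f{1-f}\,\frac{{\rm Re}\,S_q}{{\rm Re}\,S_g}, \tag{23}
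$$

where $S_q$ is averaged over flavors with their luminosities. This ratio is independent of $M_S$ and $\lambda$. By Eqs. (12) and (17), the last factor grows like $\ln s$.

Both real parts are negative at high energy. For $\lambda=+1$, channel $i$ therefore shows a deficit, rather than an enhancement, when

$$
M_{hh}<M_S\Big(-\tfrac14s^2\,{\rm Re}\,S_i\Big)^{1/4}. \tag{24}
$$

### D. In the RS model

Consider a narrow resonance of width $\Gamma_n=\rho\,m_n^3/\Lambda_\pi^2$. The term in ${\rm Re}\,S_i$ is odd about the pole. The term in ${\rm Im}\,S_i$ changes the integrated rate, a mechanism known for scalar resonances [15]. Across the peak,

$$
\int ds\,|S|^2=\frac{\pi}{\Lambda_\pi^4m_n\Gamma_n},\qquad \int ds\;2\,{\rm Re}(S^*S_i)=\frac{2\pi}{\Lambda_\pi^2}\,{\rm Im}\,S_i(m_n^2).
$$

The interference thus multiplies the resonant rate in channel $i$ by $1+\delta_i$, with

$$
\delta_i=2\rho\,m_n^4\,{\rm Im}\,S_i(m_n^2). \tag{25}
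$$

Equations (13) and (19) give $\delta_i$ with exact dependence on the masses. By Eq. (20), $\delta_g>0$ for every $m_n>2m_t$.

## III. Numerical Discussions and Distributions

The numbers below follow by substitution in Eqs. (12) and (17). We use $m_W=80.4$ GeV, $m_Z=91.2$ GeV, $m_h=125$ GeV, $m_t=173$ GeV, $v=246.2$ GeV, tree-level electroweak relations and $\alpha_s=0.08$.

| $M_{hh}$ | $s^2{\rm Re}\,S_g$ | $s^2{\rm Im}\,S_g$ | $s^2{\rm Re}\,S_u$ | $s^2{\rm Re}\,S_d$ | ${\rm Re}\,S_u/{\rm Re}\,S_g$ |
|---|---|---|---|---|---|
| 3 TeV | −0.0076 | 0.114 | −0.028 | −0.030 | 3.7 |
| 5 TeV | −0.0111 | 0.123 | −0.032 | −0.035 | 2.9 |
| 10 TeV | −0.0131 | 0.129 | −0.038 | −0.042 | 2.9 |

The gluon wave has the larger modulus, but it is almost out of phase with the ADD amplitude. Its small real part is reduced further by the mass corrections. The truncated series for it vanishes near 1.7 TeV, although the position of this zero is sensitive to the neglected terms.

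By Eq. (23), the quark interference exceeds the gluon one over the tabulated range whenever $f$ is above about one quarter. The parton distributions enter this statement only through $f$. For $f=1/2$, the total interference is four to five times the gluon-only value. In the quark channel the deficit of Eq. (24) extends to $M_{hh}\approx0.3\,M_S$, well inside the cut $M_{hh}<0.9\,M_S$ of Ref. [4].

The higher logarithms do not change this picture. For $g'=0$, Eq. (22) multiplies the ratio $\mathcal M_{\rm SM}/\mathcal M_G$ by $1-\eta w/2+\dots$. Averaged with the weight $x\bar x(x-\bar x)\zeta$, this factor is $1+\eta\,(13/24-i\pi/2)$. At 3 TeV, where $\eta\approx0.075$, its real part differs from one by 4%.

In the RS model, decays to effectively massless SM particles give $\rho=283/(960\pi)\approx0.094$ [13]. For a 3 TeV resonance, Eq. (25) then gives $\delta_g\approx2\%$ and $\delta_q\approx0.2\%$. The resonant signal is therefore stable against interference.

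We finally consider the rapidity distribution. At leading logarithm the SM quark amplitude is proportional to $\sqrt{x\bar x}\,\zeta$, and the graviton amplitude to $\sqrt{x\bar x}\,(x-\bar x)$. Using $\int x\bar x\zeta^2dx=(\pi^2-6)/18$, their normalized overlap squared is

$$
\frac{(1/12)^2}{\frac1{30}\cdot\frac{\pi^2-6}{18}}=\frac{15}{4(\pi^2-6)}\approx0.97 . \tag{26}
$$

The SM quark amplitude is thus almost a pure spin-2 wave, and both amplitudes vanish at $\theta=\pi/2$. The central rapidity cut proposed in Ref. [4] has little power to separate them, so in this channel they must be told apart by their dependence on $M_{hh}$.

## IV. Conclusions

The leading interference of KK graviton exchange with SM Higgs pair production has been obtained for gluons and the four light quarks. The quark term, absent from earlier predictions, is logarithmically enhanced and has the phase needed to interfere with the ADD amplitude. At several TeV it outweighs the gluon term once quarks provide about a quarter of the signal. Its Sudakov double logarithms cancel relative to the pure graviton rate, and the remaining logarithms have been summed at NLL accuracy. For RS resonances the on-peak interference has been given with exact masses, and its top-quark part is always constructive.

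The real parts are high-energy expansions, whereas the absorptive parts are exact at one loop. We have not included bottom-quark initial states or QCD corrections to the interference, and we have not performed the convolution with parton distributions. The quark term matters when the graviton signal is comparable to the SM tail. That tail is very small at the LHC, so the term will be most relevant at higher luminosity or energy.
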